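\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMf}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\as}{\mbox{-a.s.}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Construction of the Martingale Schr\"odinger Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The martingale Schr\"odinger bridge between two distributions on the line is their martingale coupling of least relative entropy. Nutz and Wiesel proved that its log-density is built from three potentials, the two marginal ones being integrable. We give a short, self-contained proof of this theorem under the original assumptions. The potentials are read off from the optimal density, and their integrability follows from the marginal constraints at three points. We also show by an example that the assumption on the supports cannot be dropped, which answers a question of Nutz and Wiesel.
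\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger's problem, in its static form, asks for the coupling of two distributions $\mu,\nu$ that is closest in relative entropy to a given reference measure. Under mild conditions the solution has a log-density $f(x)+g(y)$. The functions $f,g$ are the Schr\"odinger potentials. They solve the dual problem, and much of entropic optimal transport is phrased in terms of them; see \cite{Leonard,NutzNotes}.

In mathematical finance the coupling is a pricing model and must be a martingale. This led Henry-Labord\`ere \cite{HL} to martingale Schr\"odinger bridges. We consider the version studied by Nutz and Wiesel \cite{NW},
\begin{equation}\label{eq:MSB}
  \inf_{\pi\in\cM(\mu,\nu)} H(\pi|\mu\otimes\nu),
\end{equation}
where $\cM(\mu,\nu)$ is the set of martingale couplings of two distributions on $\R$. Their main theorem, restated below as Theorem~\ref{thm:main}, says that the optimizer $\pi^*$ satisfies
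\begin{equation}\label{eq:form}
  \frac{d\pi^*}{d(\mu\otimes\nu)}(x,y)=e^{f(x)+g(y)-h(x)(y-x)}
\end{equation}
with $f\in L^1(\mu)$ and $g\in L^1(\nu)$. Strong duality and dual attainment follow. The delicate point is the integrability, which can be lost in limits of functions $g_n(y)-h_n(x)(y-x)$; see \cite{ALS,NWZa}. The proof in \cite{NW} relaxes the martingale constraint to an inequality and approximates the relaxed problem by entropic transport problems through minimax arguments. It then proves tightness and uniform integrability of their potentials, identifies a weak limit, and shows that the relaxed optimizer is a martingale.

Several later works construct potentials in the presence of a cost function. Chen, Conforti, Ren and Wang \cite{CCRW} use Sinkhorn's algorithm, assuming that some martingale coupling has a bounded log-density. Chen, Xu and Zhang \cite{CXZ} use a Galerkin scheme under the same kind of assumption. Carlier, Malamut and Sylvestre \cite{CMS} and Kazeykina, Ren and Wang \cite{KRW} derive uniform bounds on the dual variables when both supports are compact and $\supp\mu$ lies in the interior of the convex hull of $\supp\nu$. The last three papers work in any dimension. Because of the additional hypotheses, none of these results contains the theorem of \cite{NW}. Backhoff, Beiglb\"ock, Bifronte and Ley \cite{BBBL} relate \eqref{eq:MSB} to a classical Schr\"odinger bridge. They also announce a dual attainment result of Hasenbichler, Pammer and Schrott for irreducible marginals, which we have not seen.

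Our proof works with $\pi^*$ alone. It needs no auxiliary optimization problem, no duality theory for entropic transport and no estimate along a sequence of potentials. Once the minimizer is known to exist, the tools are monotone convergence, Fubini's theorem and the Hahn--Banach theorem. The first-order condition gives the form \eqref{eq:form} with measurable functions. The marginal constraints at one value of $x$ and two values of $y$ then bound $f$ and $g$ from above. The bound from below is the inequality $H\ge0$.

The individual steps have precedents. The first-order condition and its combination with Hahn--Banach are due to Csisz\'ar \cite{Csiszar}. Splitting an almost sure limit into potentials by freezing one variable is familiar from classical bridges \cite{FG,RT}; martingale versions are in \cite{NWZa} and \cite{CXZ}. The plan of finding the form first and the integrability afterwards is that of Nutz, Wiesel and Zhao \cite{NWZb}, who prescribe only the second marginal and obtain integrability from a long approximation argument. It is observed in \cite[Remark~2.6]{NW} that such techniques yield the form \eqref{eq:form} but leave integrability unclear. Finally, the two-point bound in \eqref{eq:twopoint} is taken from \cite[proof of Lemma~3.16]{NW}, where it is applied to the approximating potentials. Our contribution is to notice that this bound can be applied to $\pi^*$ itself, and that the approximation is then unnecessary. All of these steps are proved below.

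Section~\ref{se:main} states the theorem and Section~\ref{se:proofs} proves it. Section~\ref{se:closing}, which is not needed for the proof, shows that the theorem fails without its assumption on the supports. This was left open in \cite{NW}.

\section{Main Results}\label{se:main}

Let $\mu,\nu$ be Borel probability measures on $\R$ that have finite first moments and are in convex order. As in \cite{NW}, we take them to be centered and exclude the trivial case $\mu=\delta_0$. Thus $\mu$ charges both $(-\infty,0)$ and $(0,\infty)$, and $\nu$ is not a Dirac measure. We abbreviate
\[
  R:=\mu\otimes\nu .
\]
A coupling $\pi=\mu(dx)\,\pi_x(dy)$ of $\mu$ and $\nu$ belongs to $\cM:=\cM(\mu,\nu)$ if $\pi_x$ has mean $x$ for $\mu$-a.e.\ $x$. Equivalently, $\int h(x)(y-x)\,d\pi=0$ for all bounded Borel (or all bounded continuous) functions $h$. The relative entropy $H(\pi|R)$ equals $\int\log(d\pi/dR)\,d\pi$ if $\pi\ll R$ and $+\infty$ otherwise. We set $\cMf:=\{\pi\in\cM: H(\pi|R)<\infty\}$. The two assumptions are those of \cite{NW}.

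\begin{assumption}\label{ass:equiv}
Some $\bar\pi\in\cMf$ is equivalent to $R$.
\end{assumption}

\begin{assumption}\label{ass:support}
With $s_-:=\inf\supp\mu$ and $s_+:=\sup\supp\mu$, both $(-\infty,s_-]$ and $[s_+,\infty)$ have positive $\nu$-measure.
\end{assumption}

Let $\cD$ be the set of triplets $(f,g,h)$ of real Borel functions such that $f\in L^1(\mu)$, $g\in L^1(\nu)$, and $h(x)(y-x)\in L^1(\pi)$ for every $\pi\in\cMf$. By the martingale property, such a triplet satisfies
\begin{equation}\label{eq:price}
  \int \big[f(x)+g(y)-h(x)(y-x)\big]\,d\pi=\int f\,d\mu+\int g\,d\nu,\qquad \pi\in\cMf .
\end{equation}

\begin{theorem}[{Potentials; \cite[Theorem~2.4]{NW}}]\label{thm:main}
Let Assumptions~\ref{ass:equiv} and~\ref{ass:support} hold. Then \eqref{eq:MSB} has a unique optimizer $\pi^*$, and the following hold.
\begin{enumerate}[(i)]
\item There is $(f,g,h)\in\cD$ satisfying \eqref{eq:form}. Such triplets are called \emph{potentials}. They can be chosen so that $xh(x)\le0$ $\mu$-a.s.
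\item No other element of $\cM$ has a density of the form \eqref{eq:form} with $(f,g,h)\in\cD$.
\item Given potentials $(f,g,h)$, a triplet $(f',g',h')$ consists of potentials if and only if, for some $\alpha,\beta\in\R$,
\begin{equation}\label{eq:shift}
  f'(x)=f(x)+\alpha x+\beta,\quad h'(x)=h(x)-\alpha\quad\mu\as,\qquad
  g'(y)=g(y)-\alpha y-\beta\quad\nu\as
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{NW} the inequality $xh(x)\le0$ is part of the definition of potentials. We treat it as a normalization, because a shift with large $|\alpha|$ destroys it. With the definition of \cite{NW} the theorem is the same, except that \eqref{eq:shift} must be restricted to the shifts that preserve the inequality.
\end{remark}

The duality in \cite[Corollary~2.5]{NW} is a direct consequence.

\begin{corollary}[Strong duality]\label{co:duality}
Under the same assumptions,
\[
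  H(\pi^*|R)=\max_{(f,g,h)\in\cD}\ \int f\,d\mu+\int g\,d\nu-\log\int e^{f(x)+g(y)-h(x)(y-x)}\,dR .
\]
The maximizers are the potentials, up to adding a constant to $f$.
\end{corollary}

\begin{proof}
Let $Z$ be the last integral. We may assume $Z<\infty$. Let $Q$ be the probability measure with $R$-density $Z^{-1}e^{f(x)+g(y)-h(x)(y-x)}$. By \eqref{eq:price}, $H(\pi^*|R)$ exceeds the objective by $H(\pi^*|Q)\ge0$. This gap vanishes exactly when $Q=\pi^*$, that is, when $(f-\log Z,g,h)$ are potentials.
\end{proof}

\section{Proofs}\label{se:proofs}

The optimizer exists for the usual reason. The couplings of $\mu$ and $\nu$ form a weakly compact set. On this set, $\pi\mapsto\int h(x)(y-x)\,d\pi$ is continuous for $h\in C_b(\R)$, because the marginals have first moments. Hence the convex set $\cM$ is weakly compact. As $H(\cdot|R)$ is lower semicontinuous, and strictly convex on $\cMf\neq\emptyset$, it has a unique minimizer $\pi^*\in\cMf$. We write
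\[
  p:=\frac{d\pi^*}{dR},\qquad u:=\log p .
\]
We begin with the first-order condition.

\begin{lemma}\label{le:first}
Every $\pi\in\cMf$ satisfies $u\in L^1(\pi)$ and $\int u\,d\pi\ge\int u\,d\pi^*$. In particular, $\pi^*\sim R$.
\end{lemma}

\begin{proof}
Let $q=d\pi/dR$ and $\phi(s)=s\log s$. By convexity,
\[
  \frac{\phi(p+t(q-p))-\phi(p)}{t}\ \downarrow\ (1+u)(q-p)\qquad\text{as } t\downarrow0,
\]
with the conventions $\log0=-\infty$ and $0\cdot\infty=0$. The quotient is $R$-integrable for $t=1$. By optimality of $\pi^*$, its integral is nonnegative for all $t\in(0,1]$. Monotone convergence shows that the limit is $R$-integrable with nonnegative integral. Since $p,q$ are probability densities and $up\in L^1(R)$, this is the first claim. Taking $\pi=\bar\pi$ shows that $u>-\infty$ $R$-a.s.
\end{proof}

Thus we may take $u$ to be a real-valued Borel function. Next, we find its form.

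\begin{lemma}\label{le:form}
There are real Borel functions $f,g,h$ with $\int e^g\,d\nu=1$ such that
\[
  u(x,y)=f(x)+g(y)-h(x)(y-x)\qquad R\as
\]
\end{lemma}

\begin{proof}
Let $V\subseteq L^1(\pi^*)$ be the space of functions $a(x)+b(y)+c(x)(y-x)$ with bounded Borel $a,b,c$. Suppose that $|k|\le1$ and $\int kv\,d\pi^*=0$ for all $v\in V$. Then the measures $(1\pm k)\pi^*$ belong to $\cM$, and they have finite entropy because they are dominated by $2\pi^*$. Lemma~\ref{le:first} yields $\int ku\,d\pi^*=0$. By the Hahn--Banach theorem, $u$ lies in the closure of $V$. Hence some sequence $v_n\in V$ converges to $u$ $\pi^*$-a.s., and therefore $R$-a.s.

By Fubini's theorem, there is a Borel set $S$ with $\mu(S)=1$ such that every $x\in S$ satisfies
\[
  v_n(x,\cdot)\to u(x,\cdot)\quad\nu\as\qquad\text{and}\qquad\int e^{u(x,y)}\,\nu(dy)=1 .
\]
Fix $x_0\in S$ and set $g:=u(x_0,\cdot)$. For $x\in S$, the functions $v_n(x,\cdot)-v_n(x_0,\cdot)$ are affine and converge $\nu$-a.s.\ to $u(x,\cdot)-g$. As $\nu$ is not a Dirac measure, they converge at two distinct points. They therefore converge everywhere to an affine function, which we write as $y\mapsto f(x)-h(x)(y-x)$. The functions $f,h$ are Borel on $S$ as pointwise limits, and we extend them by zero.
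\end{proof}

The last lemma says that upper bounds on $f$ and $g$ are enough.

\begin{lemma}\label{le:value}
Let $\pi\in\cM$ have $R$-density $e^{w}$, where $w(x,y)=f(x)+g(y)-h(x)(y-x)$ for real Borel functions with $f^+\in L^1(\mu)$ and $g^+\in L^1(\nu)$. Then $f\in L^1(\mu)$, $g\in L^1(\nu)$ and $H(\pi|R)=\int f\,d\mu+\int g\,d\nu$.
\end{lemma}

\begin{proof}
We have $w^-\in L^1(\pi)$ because $w^-e^w\le1$. Thus $\int w\,d\pi$ can be computed by integrating first against $\pi_x$, which removes the term $h(x)(y-x)$. This gives
\[
  0\le H(\pi|R)=\int\Big(f(x)+\int g\,d\pi_x\Big)\,\mu(dx)=\int f\,d\mu+\int g\,d\nu ,
\]
where the last step uses the integrability of $f^+$ and $g^+$. Both terms on the right lie in $[-\infty,\infty)$ and their sum is nonnegative, so both are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f,g,h$ from Lemma~\ref{le:form}. After a change on a nullset, $u(x,y)=f(x)+g(y)-h(x)(y-x)$ holds everywhere.

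\emph{Step 1: Integrability.} Since $\pi^*$ has second marginal $\nu$,
\[
  \int e^{f(x)-h(x)(y-x)}\,\mu(dx)=e^{-g(y)}\qquad\text{for $\nu$-a.e.\ }y .
\]
By Assumption~\ref{ass:support}, this holds at some $y_-\le s_-$ and at some $y_+\ge s_+$. For $x\in[y_-,y_+]$, at least one of the two numbers $h(x)(y_\pm-x)$ is nonpositive. Therefore
\begin{equation}\label{eq:twopoint}
  \int e^{f}\,d\mu\le\sum_{y\in\{y_-,y_+\}}\int e^{f(x)-h(x)(y-x)}\,\mu(dx)=e^{-g(y_-)}+e^{-g(y_+)}<\infty .
\end{equation}
As also $\int e^g\,d\nu=1$, both $f^+$ and $g^+$ are integrable. Lemma~\ref{le:value} gives $f\in L^1(\mu)$ and $g\in L^1(\nu)$. By Lemma~\ref{le:first}, $h(x)(y-x)=f(x)+g(y)-u(x,y)$ is then integrable under every $\pi\in\cMf$. Thus $(f,g,h)$ are potentials.

\emph{Step 2: Uniqueness.} The shift \eqref{eq:shift} leaves the density unchanged, and it preserves $\cD$ because $\mu,\nu$ have first moments. Conversely, let $(f',g',h')$ satisfy \eqref{eq:form}. Then, for $\mu$-a.e.\ $x$,
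\[
  g(y)-g'(y)=f'(x)-f(x)+\big(h(x)-h'(x)\big)(y-x)\qquad\text{for $\nu$-a.e.\ }y .
\]
Affine functions that agree $\nu$-a.s.\ are identical. So the right-hand side is one and the same function $\alpha y+\beta$ for all these $x$. Its slope and its value at $y=x$ give \eqref{eq:shift}. This proves (iii).

\emph{Step 3: Normalization.} For all $x$ in a set $S'$ of full $\mu$-measure, $e^{u(x,y)}\nu(dy)$ is a probability measure with mean $x$. Let $x,x'\in S'$. The function $u(x,\cdot)-u(x',\cdot)$ is affine with slope $h(x')-h(x)$. As the exponential is increasing,
\[
  0\le\int\big(u(x,y)-u(x',y)\big)\big(e^{u(x,y)}-e^{u(x',y)}\big)\,\nu(dy)=\big(h(x')-h(x)\big)(x-x') .
\]
Thus $h$ is nonincreasing on $S'$. Since $S'$ contains points of both signs, $\alpha:=\sup\{h(x):x\in S',\,x>0\}$ is finite, and $x(h(x)-\alpha)\le0$ on $S'$. The shift \eqref{eq:shift} with this $\alpha$ completes the proof of (i).

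\emph{Step 4: Characterization.} Let $\pi\in\cM$ have density $e^w$, where $w(x,y)=\tilde f(x)+\tilde g(y)-\tilde h(x)(y-x)$ and $(\tilde f,\tilde g,\tilde h)\in\cD$. By Lemma~\ref{le:value} and \eqref{eq:price},
\[
  H(\pi|R)=\int\tilde f\,d\mu+\int\tilde g\,d\nu=\int w\,d\pi^*=H(\pi^*|R)-H(\pi^*|\pi)\le H(\pi^*|R).
\]
The optimizer is unique, so $\pi=\pi^*$. This proves (ii).
\end{proof}

\section{Closing Remarks}\label{se:closing}

Assumption~\ref{ass:support} was used only to obtain \eqref{eq:twopoint}. Without it, Lemma~\ref{le:form} and Step~2 still give \eqref{eq:form} with Borel functions that are unique up to the shift \eqref{eq:shift}. The following example shows that $f$ need not be integrable, even if $\mu$ has bounded support and the assumption fails at only one endpoint. It supports the view in \cite{BBBL} that in general the dual problem has to be relaxed. The argument for optimality uses an idea from \cite{BNT}: on the line, the Jensen gap of a convex function is the same under all martingale couplings, even if the function is not integrable.

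\begin{example}\label{ex:counter}
Let $T$ and $\xi$ be independent, with $P(T>t)=1/t$ for $t\ge1$ and $\xi$ exponential with mean~$1$. Put $X=e^{-T}$ and $Y=X\xi$, and let $\mu,\nu,\pi$ be the laws of $X$, $Y$ and $(X,Y)$. (A common translation centers the marginals and does not affect the conclusions.) Then $\pi\in\cM$, $\supp\mu=[0,1/e]$, and $\nu$ is equivalent to Lebesgue measure on $(0,\infty)$. Hence Assumption~\ref{ass:support} holds at $s_+$ and fails at $s_-=0$.

Let $r$ be the Lebesgue density of $\log Y=\log\xi-T$. The density of $\log\xi$ takes values in $(0,1]$, so the same is true of $r$. From $\pi_x(dy)=x^{-1}e^{-y/x}\,dy$ and $\nu(dy)=y^{-1}r(\log y)\,dy$ we get
\[
  w:=\log\frac{d\pi}{dR}=G(y)-B(x,y),\qquad G(y):=-1-\log r(\log y),\qquad B(x,y):=\frac yx-1-\log\frac yx .
\]
The inequality $\log s\le s$ at $s=1/(r(t)(1+t^2))$ gives
\[
  0\le -r(t)\log r(t)\le r(t)\log(1+t^2)+\frac1{1+t^2}.
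\]
As $E\log(1+T)<\infty$, the right-hand side is Lebesgue integrable, and so $G\in L^1(\nu)$. Next, Taylor's formula for $-\log$ reads
\[
  B(x,y)=\int_0^\infty\Big[(y-s)^+-(x-s)^+-\mathbf 1_{\{x>s\}}(y-x)\Big]\,\frac{ds}{s^2}.
\]
The bracket is nonnegative and has the same integral under every $\pi'\in\cM$. By Tonelli's theorem,
\[
  \int B\,d\pi'=\int B\,d\pi=E[\xi-1-\log\xi]<\infty .
\]
Therefore $\int w\,d\pi'=H(\pi|R)<\infty$ for all $\pi'\in\cM$. In particular, Assumption~\ref{ass:equiv} holds with $\bar\pi=\pi$. Moreover, $H(\pi'|R)=H(\pi'|\pi)+H(\pi|R)$ for $\pi'\in\cMf$, so that $\pi=\pi^*$.

The density of $\pi^*$ has the form \eqref{eq:form} with
\[
  f(x)=-\log x,\qquad g(y)=G(y)+\log y,\qquad h(x)=1/x ,
\]
and $\int f\,d\mu=E[T]=\infty$. By Step~2, any other representation changes $f$ only by an affine function. Hence no potentials exist, and Theorem~\ref{thm:main} is false without Assumption~\ref{ass:support}.
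\end{example}

\begin{thebibliography}{99}

\bibitem{ALS}
B.~Acciaio, M.~Larsson and W.~Schachermayer.
The space of outcomes of semi-static trading strategies need not be closed.
\emph{Finance Stoch.}, 21(3):741--751, 2017.

\bibitem{BBBL}
J.~Backhoff, M.~Beiglb\"ock, G.~Bifronte and A.~Ley.
Bridging classical and martingale Schr\"odinger bridges.
Preprint arXiv:2604.01299, 2026.

\bibitem{BNT}
M.~Beiglb\"ock, M.~Nutz and N.~Touzi.
Complete duality for martingale optimal transport on the line.
\emph{Ann. Probab.}, 45(5):3038--3074, 2017.

\bibitem{CMS}
G.~Carlier, H.~Malamut and M.~Sylvestre.
Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization.
Preprint arXiv:2511.16211, 2025.

\bibitem{CCRW}
F.~Chen, G.~Conforti, Z.~Ren and X.~Wang.
Convergence of Sinkhorn's algorithm for entropic martingale optimal transport problem.
\emph{Math. Oper. Res.}, doi:10.1287/moor.2024.0619. Also arXiv:2407.14186.

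\bibitem{CXZ}
H.~Chen, R.~Xu and X.~Zhang.
Entropic martingale optimal transport with Wasserstein relaxed marginal constraints.
Preprint arXiv:2611.08743, 2026.

\bibitem{Csiszar}
I.~Csisz\'ar.
$I$-divergence geometry of probability distributions and minimization problems.
\emph{Ann. Probab.}, 3(1):146--158, 1975.

\bibitem{FG}
H.~F\"ollmer and N.~Gantert.
Entropy minimization and Schr\"odinger processes in infinite dimensions.
\emph{Ann. Probab.}, 25(2):901--926, 1997.

\bibitem{HL}
P.~Henry-Labord\`ere.
From (martingale) Schr\"odinger bridges to a new class of stochastic volatility models.
Preprint, 2019.

\bibitem{KRW}
A.~Kazeykina, Z.~Ren and H.~Wang.
Exponential convergence of Sinkhorn algorithm for entropy martingale optimal transport.
Preprint arXiv:2609.18850, 2026.

\bibitem{Leonard}
C.~L\'eonard.
A survey of the Schr\"odinger problem and some of its connections with optimal transport.
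\emph{Discrete Contin. Dyn. Syst.}, 34(4):1533--1574, 2014.

\bibitem{NutzNotes}
M.~Nutz.
\emph{Introduction to Entropic Optimal Transport}.
Lecture notes, Columbia University, 2022.

\bibitem{NW}
M.~Nutz and J.~Wiesel.
On the martingale Schr\"odinger bridge between two distributions.
Preprint arXiv:2401.05209, 2024.

\bibitem{NWZa}
M.~Nutz, J.~Wiesel and L.~Zhao.
Limits of semistatic trading strategies.
\emph{Math. Finance}, 33(1):185--205, 2023.

\bibitem{NWZb}
M.~Nutz, J.~Wiesel and L.~Zhao.
Martingale Schr\"odinger bridges and optimal semistatic portfolios.
\emph{Finance Stoch.}, 27(1):233--254, 2023.

\bibitem{RT}
L.~R\"uschendorf and W.~Thomsen.
Note on the Schr\"odinger equation and $I$-projections.
\emph{Statist. Probab. Lett.}, 17(5):369--375, 1993.

\end{thebibliography}

\end{document}
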